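# The classification of Levi-flat Hopf hypersurfaces in Hermitian symmetric spaces of non-compact type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Hopf hypersurfaces with integrable maximal complex subbundle in every Hermitian symmetric space of non-compact type. No homogeneity, completeness or curvature assumption is made. An irreducible Hermitian symmetric space of complex dimension at least two contains such a hypersurface if and only if it is a non-compact space of tube type. The hypersurfaces then form one family, parametrized by arbitrary curves in the hyperbolic plane, together with one exceptional inhomogeneous example. For complex hyperbolic quadrics this solves a problem left open by Li, Tamaru and Yao.

## 1. Introduction

Let $M$ be a smooth connected real hypersurface in a Kähler manifold. Denote by $\zeta$ a local unit normal, by $A$ the shape operator and by $\phi$ the tangential part of $J$. Put $\xi=-J\zeta$, $\eta=g(\cdot,\xi)$ and $\mathcal C=\ker\eta$. The hypersurface is *Hopf* if $A\xi=\alpha\xi$ for a function $\alpha$, the Hopf curvature. We call it *Levi-flat Hopf* if, in addition, $\mathcal C$ is integrable. By [B, Prop. 2.2],
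$$M\text{ is Levi-flat Hopf}\iff d\eta=0\iff A\phi+\phi A=0 .$$
In that case $\operatorname{tr}A=\alpha$.

### Previous results

There are no such hypersurfaces in non-flat complex space forms [NR] or in the complex quadrics $Q^n$, $n\ge3$ [BS]. Berndt [B] found the first examples in irreducible Kähler manifolds. They form a one-parameter family of homogeneous hypersurfaces in the complex hyperbolic quadric $Q^{n*}$, $n\geq 3$.

Li, Tamaru and Yao [LTY] studied Hopf hypersurfaces of $Q^{n*}$ with at most four distinct constant principal curvatures. In the cases containing Berndt's examples they determined the principal curvatures, but not the hypersurfaces. They record in their introduction that the classification of hypersurfaces of $Q^{n*}$ with $A\phi+\phi A=0$ is open.

### New results

Let $q(z)=z_1^2-z_2^2-\dots-z_m^2$, with polarization $q(\cdot,\cdot)$, and let $\Lambda=\{y\in\mathbb R^m: q(y)>0,\ y_1>0\}$. For $m\ge2$ we realize $Q^{m*}$ as $\mathbb R^m+i\Lambda$. The space $Q^{2*}$ is a product of two hyperbolic planes of equal curvature. Define
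$$E_m=\{z\in Q^{m*}: q(z)\in i\mathbb R_{>0}\}=\{x+iy:\ x,y\in\Lambda,\ q(x)=q(y)\}.$$

A Hermitian symmetric space $\Omega$ of non-compact type has canonical holomorphic Riemannian submersions onto its boundary components. We call these, and the identity, *boundary projections*; the precise definition is in §2.2. If $\Omega$ is irreducible of rank $r$, they are, up to automorphisms, maps $\pi_k:\Omega\to\Omega_k$ for $0\le k\le r$, where $\Omega_k$ has rank $k$.

**Theorem A.** *Let $\Omega$ be a Hermitian symmetric space of non-compact type, possibly reducible. A connected real hypersurface $M\subset\Omega$ is Levi-flat Hopf if and only if there is a boundary projection $\pi:\Omega\to\Omega'$ for which one of the following holds.*

* **(I)** *$\Omega'$ is a hyperbolic plane, and each point of $M$ has a neighbourhood that is open in $\pi^{-1}(\gamma)$ for some smooth regular curve $\gamma\subset\Omega'$.*
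* **(II)** *$\Omega'$ is, up to scale, $Q^{m*}$ with $m\geq2$, and $M$ is an open part of $\pi^{-1}(E_m)$.*

The irreducible non-compact spaces of tube type and complex dimension at least two are listed below. Here $r\ge2$ is the rank and $a$ is the multiplicity of the short restricted roots.

| group | $SO^o_{2,n}$, $n\ge3$ | $Sp_r(\mathbb R)$ | $SU_{r,r}$ | $SO^*_{4r}$ | $E_7^{-25}$ |
|---|---|---|---|---|---|
| rank | $2$ | $r$ | $r$ | $r$ | $3$ |
| $a$ | $n-2$ | $1$ | $2$ | $4$ | $8$ |

**Theorem B.** *An irreducible Hermitian symmetric space of complex dimension $n\ge2$, compact or not, contains a Levi-flat Hopf hypersurface if and only if it occurs in the table. For these spaces, normalized to have minimal sectional curvature $-4$, the following hold.*

1. *Up to congruence, the Levi-flat Hopf hypersurfaces are locally the hypersurfaces $M_\gamma=\pi_1^{-1}(\gamma)$, for curves $\gamma\subset\mathbb CH^1(-4)$, and the single hypersurface $E=\pi_2^{-1}(E_{a+2})$.*
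2. *The Hopf curvature of $M_\gamma$ is the geodesic curvature of $\gamma$. On $\mathcal C$, the principal curvatures $1$ and $-1$ each have multiplicity $a(r-1)$, and the others are $0$.*
3. *$E$ is complete, and its Hopf curvature is not constant on any open subset of a leaf of $\mathcal C$. In particular, $E$ is inhomogeneous and is nowhere locally congruent to an $M_\gamma$.*
4. *The complete curves of constant curvature $\alpha\in[0,\infty)$ give pairwise non-congruent homogeneous hypersurfaces $M_\alpha$. Every Levi-flat Hopf hypersurface of constant mean curvature is congruent to an open part of some $M_\alpha$.*

Berndt's theorem is the first sentence of (4) for the first column of the table. As an illustration, in the Siegel upper half-space the two kinds of hypersurfaces are
$$\{Z_{11}\in\gamma\}\qquad\text{and}\qquad\{Z_{11}Z_{22}-Z_{12}^2\in i\mathbb R_{>0}\}.$$

The main step is to classify the possible leaves of $\mathcal C$.

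**Theorem C.** *A connected complex hypersurface in a Hermitian symmetric space of non-compact type has flat normal bundle if and only if it is an open part of one of the following:*

* *a fibre of a boundary projection onto a hyperbolic plane;*
* *the preimage of $\{q(z)=i\}$ under a boundary projection onto some $Q^{m*}$, $m\geq 2$, up to scale.*

We also settle the cases left undetermined in [LTY, Theorems 1.2 and 1.3].

**Corollary D.** *Every Hopf hypersurface of $Q^{n*}$, $n\ge3$, with at most four distinct constant principal curvatures is an open part of one of the homogeneous hypersurfaces in [LTY, Examples 3.1–3.10].*

### Method and credit

A parallel unit normal of a complex hypersurface defines a holomorphic map into the complexified isometry algebra. Polarization, as in Calabi [C], shows that its derivatives span a null subspace for an indefinite Hermitian form. The Borel–Tits theorem then implies that either the hypersurface is pulled back from a boundary component, or the ambient space has rank at most two.

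Boundary projections are classical [WK]. The $M_\alpha$ are instances of the canonical extension of Berndt and Tamaru [BTa], and we do not claim that they are new as homogeneous hypersurfaces. Homogeneous complex hypersurfaces, such as their leaves, are studied in [So]. The two kinds of leaves in $Q^{m*}$ are known as images of holomorphic isometries of the ball [CM, UWZ, XY]; we do not use those results.

## 2. Preliminaries

### 2.1. Lie algebra and triple product

References for the standard facts in this section are [L] and [Sa].

Let $G$ be the identity component of the isometry group of $\Omega$, with Lie algebra $\mathfrak g$. A bar denotes conjugation of $\mathfrak g_{\mathbb C}$ with respect to $\mathfrak g$. Each $p\in\Omega$ gives a decomposition
$$\mathfrak g_{\mathbb C}=\mathfrak p_p^+\oplus\mathfrak k_p^{\mathbb C}\oplus\mathfrak p_p^-$$
into the eigenspaces, for $1,0,-1$, of $\operatorname{ad}\delta_p$, where $\delta_p$ is central in $\mathfrak k_p^{\mathbb C}$. We identify $(T_p\Omega,J)$ with $V=\mathfrak p_p^+$.

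The group $G_{\mathbb C}$ acts on the compact dual, which contains $\Omega$ as an open set. Thus each $x\in\mathfrak g_{\mathbb C}$ is a holomorphic vector field. Its value $x(p)$ is its $\mathfrak p_p^+$-component. In the coordinates $V\ni z\mapsto\exp(z)p$, elements of $V$ are constant fields, and $x\in\mathfrak k_p^{\mathbb C}$ is the field $z\mapsto[x,z]$.

Let $B$ be the invariant bilinear form on $\mathfrak g_{\mathbb C}$ for which $\langle X,Y\rangle=B(X,\bar Y)$ is the Hermitian metric on $V$, with real part $g$. On each simple ideal, $B$ is a positive multiple of the Killing form. It is nondegenerate on every complex semisimple subalgebra, because it is negative definite on a compact real form of that subalgebra.

The triple product $\{X,Y,Z\}=[[X,\bar Y],Z]$ on $V$ is symmetric in $X$ and $Z$, and
$$\langle\{X,Y,Z\},Z'\rangle=\langle Z,\{Y,X,Z'\}\rangle .$$
The holomorphic bisectional curvature of unit vectors $X,N$ is $-2\langle\{N,N,X\},X\rangle$.

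Every nonzero $N\in V$ has a spectral decomposition $N=\sum_{i=1}^k\lambda_ie_i$ with $\lambda_i>0$. The $e_i$ are mutually orthogonal primitive tripotents. In particular $\{e_i,e_i,e_i\}=2e_i$, and all other products of the $e_i$ vanish. Put $e=\sum e_i$, and let
$$V=V_2\oplus V_1\oplus V_0$$
be the orthogonal decomposition into eigenspaces of $\{e,e,\cdot\}$. We use the following properties of this Peirce decomposition.

* **(J1)** The operator $\{N,N,\cdot\}$ is positive semidefinite, with kernel $V_0$.
* **(J2)** $\{N,X,N\}=0$ for $X\in V_1\oplus V_0$. If $k=1$, then $V_2=\mathbb CN$.
* **(J3)** If $V_1=0$, then $V_2\oplus V_0$ is tangent to a product decomposition of $\Omega$. If $V=V_2$, then $\Omega$ is of tube type and has rank $k$.

The space of tube type and rank one is the hyperbolic plane. Those of rank two are the $Q^{m*}$ with $m\ge3$, and the products of two hyperbolic planes.

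We need the following consequence of the Borel–Tits theorem.

**(BT)** *A subalgebra $\mathfrak m\subset\mathfrak g$ that lies in no proper parabolic subalgebra is reductive.*

Indeed, $[\mathfrak m,\operatorname{rad}\mathfrak m]$ consists of ad-nilpotent elements of $\mathfrak g$ and is normalized by $\mathfrak m$. By [BoT, §3], the normalizer of a nontrivial unipotent subgroup defined over $\mathbb R$ lies in a proper parabolic subgroup defined over $\mathbb R$. Hence $[\mathfrak m,\operatorname{rad}\mathfrak m]=0$.

### 2.2. Boundary projections

First let $\Omega$ be irreducible of rank $r$, with base point $o$. The positive restricted roots are $2\epsilon_j$, $\epsilon_j\pm\epsilon_i$ for $i<j$, and $\epsilon_j$. Their multiplicities are $1$, $a$ and $2b$ respectively. Tube type means $b=0$. Let $H_1,\dots,H_r$ be the basis dual to the $\epsilon_j$, and put
$$\mathfrak s_j=\mathbb RH_j\oplus\mathfrak g_{2\epsilon_j}\oplus\mathfrak g_{\epsilon_j}\oplus\bigoplus_{i<j}(\mathfrak g_{\epsilon_j-\epsilon_i}\oplus\mathfrak g_{\epsilon_j+\epsilon_i}).$$
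The Iwasawa group $\mathcal S$, with Lie algebra $\bigoplus_j\mathfrak s_j\cong T_o\Omega$, acts simply transitively on $\Omega$. The $\mathfrak s_j$ are mutually orthogonal. The complex structure interchanges $\mathbb RH_j$ with $\mathfrak g_{2\epsilon_j}$ and $\mathfrak g_{\epsilon_j-\epsilon_i}$ with $\mathfrak g_{\epsilon_j+\epsilon_i}$, and it preserves $\mathfrak g_{\epsilon_j}$.

The root relations give $\mathcal S=\mathcal S_{>k}\rtimes\mathcal S_{\le k}$, where the factors have Lie algebras $\bigoplus_{j>k}\mathfrak s_j$ and $\bigoplus_{j\le k}\mathfrak s_j$. Let $G_k$ be the connected group generated by the root spaces of the roots involving only $\epsilon_1,\dots,\epsilon_k$. It normalizes $\mathcal S_{>k}$. The orbit
$$\Omega_k=G_ko=\mathcal S_{\le k}o$$
is a totally geodesic irreducible Hermitian symmetric space of rank $k$, with the same root multiplicities as $\Omega$. For $k=0$ it is a point. Define
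$$\pi_k:\Omega\to\Omega_k,\qquad\pi_k(sp)=p\quad(s\in\mathcal S_{>k},\ p\in\Omega_k).$$
This map is $G_k$-equivariant, and it is equivariant for the homomorphism $\mathcal S\to\mathcal S_{\le k}$. Its differential at $o$ is the orthogonal projection onto a complex subspace. Hence $\pi_k$ is a holomorphic Riemannian submersion.

For general $\Omega$, a *boundary projection* is an element of $G$ followed by a product of maps $\pi_k$, one for each irreducible factor.

**Lemma 1.**

(a) *A composition of boundary projections is a boundary projection.*

(b) *Let $\mathfrak q\subset\mathfrak g$ be a proper parabolic subalgebra. There is a boundary projection $\pi$ with positive-dimensional fibres such that, for every $p$, the space $\ker d\pi_p$ lies in the complex span of $\{x(p):x\in\mathfrak q^\perp\}$.*

*Proof.* Part (a) follows from $G_k$-equivariance and from $\pi_j\circ\pi_k=\pi_j$ for $j\le k$.

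For (b) we may assume that $\mathfrak q$ is maximal, and then that $\Omega$ is irreducible. After conjugation, $\mathfrak q$ is the sum of the non-negative eigenspaces of $\operatorname{ad}(H_{k+1}+\dots+H_r)$ for some $k<r$. Then $\mathfrak q^\perp$ is the sum of the positive eigenspaces. The description of $J$ gives
$$\mathfrak q^\perp+J\mathfrak q^\perp=\bigoplus_{j>k}\mathfrak s_j=\ker (d\pi_k)_o .$$
Since $\mathcal S$ normalizes $\mathfrak q^\perp$, the assertion follows at every point. ∎

**Lemma 2.** *Let $\pi:\Omega\to\Omega'$ be a boundary projection. A real hypersurface $M'\subset\Omega'$ is Levi-flat Hopf if and only if $\pi^{-1}(M')$ is, and then the Hopf curvatures satisfy $\alpha=\alpha'\circ\pi$. A complex hypersurface $L'$ has flat normal bundle if and only if $\pi^{-1}(L')$ does. The same holds for open parts of the preimages that map onto $M'$ or $L'$.*

*Proof.* The unit normal and the Reeb field of $\pi^{-1}(M')$ are the horizontal lifts of those of $M'$. Thus $\eta=\pi^*\eta'$, and O'Neill's formula gives $\alpha=\alpha'\circ\pi$. The normal bundle of $\pi^{-1}(L')$ is the pull-back of that of $L'$ as a Hermitian holomorphic line bundle. Finally, pull-back by a surjective submersion is injective on differential forms. ∎

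We allow $\dim_{\mathbb C}\Omega'=1$. In that case every curve is Levi-flat Hopf and every point has flat normal bundle.

### 2.3. The quadric

Give $\mathbb R^{m+2}$ a symmetric form $(\,,)$ with $m$ positive and two negative directions, and extend it bilinearly to $\mathbb C^{m+2}$. Write $Z^*$ for the complex conjugate of $Z$. Then $Q^{m*}$ is a component of
$$\{[Z]:(Z,Z)=0,\ \rho(Z):=-(Z,Z^*)>0\}.$$
At $p=[Z_0]$ with $\rho(Z_0)=1$, we have $V\cong\{Z_0,Z_0^*\}^\perp$ and $\langle x,y\rangle=(x,y^*)$. The triple product and the coordinates of §2.1 are
$$\{x,y,z\}=\langle x,y\rangle z+\langle z,y\rangle x-(x,z)y^*,\qquad Z(z)=Z_0+z+\tfrac12(z,z)Z_0^*. \tag{1}$$

Let $v\in\mathbb C^{m+2}$, and let $Z$ be a local holomorphic lift of $Q^{m*}$ to $\mathbb C^{m+2}$. At points where $(Z,v)=0$,
$$|d(Z,v)|^2=\rho(Z)(v,v^*)+|(Z,v^*)|^2. \tag{2}$$
To check this we may use the lift in (1) at $z=0$. Then $v=v'+cZ_0$ with $v'\in V$, and both sides equal $|v'|^2$.

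To obtain the tube model, choose real null vectors $\nu_1,\nu_2$ with $(\nu_1,\nu_2)=2$. Put $q=-(\,,)$ on $\{\nu_1,\nu_2\}^\perp\cong\mathbb C^m$, and set
$$Z=z+\tfrac12\bigl(\nu_1+q(z)\nu_2\bigr),\qquad z=x+iy.$$
Then
$$(Z,\nu_1)=q(z),\qquad(Z,\nu_2)=1,\qquad\rho(Z)=2q(y). \tag{3}$$
All such pairs $(\nu_1,\nu_2)$ are equivalent under $SO^o_{2,m}$. This follows from Witt's theorem, because the stabilizer $O_{1,m-1}$ meets every component of $O_{2,m}$.

## 3. The exceptional hypersurface

**Proposition 3.** *$E_m$ is a connected, complete Levi-flat Hopf hypersurface of $Q^{m*}$. Its Hopf curvature at $x+iy$ satisfies*
$$|\alpha|=\frac{q(y)}{q(x,y)},$$
*and it is not constant on any open subset of a leaf.*

*Proof.* Write $q(z)=\varphi+is$ with $\varphi$ and $s$ real, so that $s=2q(x,y)$. At a point where $q(z)=w$, apply (2) to $v=\nu_1-w\nu_2$. By (3),
$$|dq|^2=4s^2-8q(y)\varphi. \tag{4}$$
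Thus the holomorphic function $f=\frac12\log q$ satisfies $|df|=1$ along $E_m$. Since $E_m$ is a level set of $\operatorname{Im}f$, it is a smooth hypersurface, and $\eta=\pm\, d\operatorname{Re}f$ on it. Hence $d\eta=0$.

The function $q$ has no zeros on $Q^{m*}$, since $q(x)=q(y)>0$ excludes $q(x,y)=0$. So $E_m$ is closed, and therefore complete.

The function $\varphi$ is harmonic, and $|\nabla\varphi|=|dq|$. Put $\zeta=\nabla\varphi/|\nabla\varphi|$. On $E_m$ we have $\zeta s=0$ and $\zeta\varphi=2s$. By (4),
$$\alpha=\operatorname{tr}A=-\operatorname{div}\zeta=\zeta\log|\nabla\varphi|=-\frac{2q(y)}s=-\frac{q(y)}{q(x,y)}.$$

The points of $E_m$ are $t(\hat x+i\hat y)$, where $t>0$ and $\hat x,\hat y$ lie in the real hyperbolic space $\{q=1\}\cap\Lambda$. So $E_m$ is connected. Each leaf $\{s=\text{const}\}$ is parametrized by $(\hat x,\hat y)$, and on it $|\alpha|=1/\cosh\operatorname{dist}(\hat x,\hat y)$. ∎

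Lemma 2 and Proposition 3 prove the "if" part of Theorem A.

On any Levi-flat Hopf hypersurface, $\nabla_X\zeta=-AX$ lies in $\mathcal C$ for $X\in\mathcal C$, where $\nabla$ is the ambient connection. Hence $\zeta$ and $\xi$ are parallel normal fields along each leaf, and **the leaves have flat normal bundle**. This also proves the "if" part of Theorem C.

## 4. Complex hypersurfaces with flat normal bundle

### 4.1. The associated Lie algebra

Let $L\subset\Omega$ be a connected complex hypersurface with flat normal bundle. Working locally, choose a parallel unit normal field $N$. On $T=T_pL$ put $SX=\nabla_XN$. This is the negative of a shape operator of $L$, so it is antilinear and self-adjoint for $g$. Define
$$\mu:L\to\mathfrak g_{\mathbb C},\qquad\mu(p)=\overline{N(p)}\in\mathfrak p_p^- .$$
Parallel transport along the geodesic with initial vector $X$ is $\operatorname{Ad}\exp t(X+\bar X)$. Therefore
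$$d\mu_p(X)=[X,\bar N]+\overline{SX}\qquad(X\in T). \tag{5}$$
This is complex linear in $X$, so $\mu$ is holomorphic.

The function $B(\mu(p),\overline{\mu(p')})$ is holomorphic in $p$, antiholomorphic in $p'$, and equal to $1$ on the diagonal. Hence
$$B(\mu(p),\overline{\mu(p')})=1\qquad\text{for all }p,p'\in L. \tag{6}$$

Let $W=W(L)$ be the complex span of $\mu(L)$. It does not depend on the choice of $N$. By the identity theorem, it does not change when $L$ is shrunk. By (6), the functional $\ell(w)=B(w,N(p))$ on $W$ is independent of $p$, and
$$B(w,\overline{w'})=\ell(w)\overline{\ell(w')}\qquad(w,w'\in W). \tag{7}$$
The space $W_0=\ker\ell$ is spanned by the differences $\mu(p)-\mu(p')$. Equivalently, it is spanned by the vectors $d\mu_p(X)$ with $p\in L$ and $X\in T_pL$.

Since $B(x,\mu(p))=\langle x(p),N(p)\rangle$, we have
$$W^\perp=\{x\in\mathfrak g_{\mathbb C}:x\text{ is tangent to }L\}. \tag{8}$$
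This is a subalgebra, so $[W^\perp,W]\subset W$ by invariance of $B$. By (7), $\overline{W_0}\subset W^\perp$. Consequently
$$[\overline{W_0},W]\subset W,\qquad[W_0,\overline W]\subset\overline W. \tag{9}$$

Put
$$\Gamma=\operatorname{span}[W_0,\overline{W_0}],\qquad U=W_0\cap\overline{W_0}.$$
By (9), $\Gamma=\overline\Gamma\subset W\cap\overline W$. For $y\in\Gamma$, equation (7) gives $|\ell(y)|^2=B(y,\bar y)=|\ell(\bar y)|^2$. Also $\overline{\ell(\bar y)}=B(y,\bar N)$. Thus, for $y\in\Gamma$,
$$B(y,\bar y)=|B(y,\bar N)|^2,\qquad\text{and}\qquad y\in U\iff\ell(y)=0\iff B(y,\bar N)=0. \tag{10}$$

Let $\mathfrak l=\mathfrak l(L)$ be the complex Lie algebra generated by $W+\overline W$. It is the complexification of $\mathfrak l\cap\mathfrak g$. We call $L$ *primitive* if $\mathfrak l\cap\mathfrak g$ lies in no proper parabolic subalgebra of $\mathfrak g$.

### 4.2. Pointwise identities

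Fix $p\in L$, and use the spectral and Peirce decompositions of $N=N(p)$. Expanding $B(d\mu(X),\overline{d\mu(Y)})=0$ by means of (5) gives
$$\langle SY,SX\rangle=\langle\{N,N,X\},Y\rangle\qquad(X,Y\in T). \tag{11}$$
By (J1) and self-adjointness,
$$\ker S=V_0,\qquad S(T)=T\cap(V_2\oplus V_1). \tag{12}$$

Define
$$h(X,Y)=\langle\{X,N,Y\},N\rangle=\langle Y,\{N,X,N\}\rangle,\qquad\beta(X,Y)=[d\mu(X),\overline{d\mu(Y)}]\in\Gamma .$$
A superscript $+$ denotes the $\mathfrak p_p^+$-component. Then (5) gives
$$\beta(X,Y)^+=\{X,N,SY\},\qquad B(\beta(X,Y),\bar N)=h(X,SY),\qquad B(\delta_p,\beta(X,Y))=-\langle SY,SX\rangle. \tag{13}$$
The last identity uses invariance of $B$ and $[\delta_p,d\mu(X)]=-\overline{SX}$.

For $2\le j\le k$, the vector
$$X_j=\frac{e_1}{\lambda_1|e_1|^2}-\frac{e_j}{\lambda_j|e_j|^2}$$
lies in $S(T)$ by (12). Moreover,
$$\{X_j,N,X_j\}\in\mathbb R_{>0}\,e_1+\mathbb R_{>0}\,e_j,\qquad\text{so}\qquad h(X_j,X_j)>0. \tag{14}$$

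### 4.3. The key lemma

**Lemma 4.** *If $L$ is primitive, then $\Gamma\cap U=0$.*

*Proof.* Let $\mathfrak l_0$ be the Lie algebra generated by $W_0+\overline{W_0}$. We first show that
$$[W_0,U]\subset U\qquad\text{and}\qquad\mathfrak l_0\text{ is an ideal of }\mathfrak l. \tag{15}$$
Note that $[W_0,U]\subset\Gamma$ by definition.

*Case 1: $\ell(\Gamma)\ne0$.* Then $W=W_0+\Gamma\subset\mathfrak l_0$, so $\mathfrak l_0=\mathfrak l$. Choose $u\in\Gamma$ with $\ell(\bar u)=1$. By (7), $\ell=B(\cdot,u)$ on $W$. For $w\in W_0$ and $y\in U$,
$$\ell([w,y])=B([u,w],y)=0,$$
because $[u,w]\in\overline W$ by (9), while $y\in W_0$. By (10), $[w,y]\in U$.

*Case 2: $\ell(\Gamma)=0$.* Then $\Gamma\subset U$, which gives the first assertion of (15).

By (10) and (13), $h(X,SY)=0$ for all $X,Y\in T$. By (14), it follows that $k=1$ at every point. Let $w=d\mu_p(X)$. By (5) and (J2),
$$[\mu(p),w]=\overline{\{N,X,N\}}=0.$$
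Next, $[\overline{\mu(p)},w]$ lies in $\overline W$ by (9), and
$$B([\overline{\mu(p)},w],\mu(p))=B(\overline{\mu(p)},[w,\mu(p)])=0.$$
So this bracket lies in $\overline{W_0}$. Since $W=\mathbb C\mu(p)+W_0$, we obtain $[W+\overline W,w]\subset\mathfrak l_0$. The vectors $w$ span $W_0$. Together with the conjugate statement, this shows that $W+\overline W$ normalizes $\mathfrak l_0$. This proves (15).

Now consider
$$\{x\in\mathfrak g_{\mathbb C}:[x,U]\subset U,\ B(x,U)=0\}.$$
This set is a subalgebra by invariance of $B$. By (7), (15) and conjugation, it contains $W_0+\overline{W_0}$. Hence $B(\mathfrak l_0,U)=0$.

By primitivity and (BT), $\mathfrak l$ is reductive, and so is its ideal $\mathfrak l_0$. Therefore $[\mathfrak l_0,\mathfrak l_0]$ is semisimple, and $B$ is nondegenerate on it. But $\Gamma\cap U$ lies in $[\mathfrak l_0,\mathfrak l_0]$ and is orthogonal to it. Thus $\Gamma\cap U=0$. ∎

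### 4.4. Primitive hypersurfaces

**Proposition 5.** *Suppose that $L$ is primitive and $\dim_{\mathbb C}\Omega\ge2$. Then $\Omega$ is, up to scale, $Q^{m*}$ for some $m\ge2$. Moreover, $L$ lies in a unique hyperplane $\{(Z,v)=0\}$, and*
$$(v,v^*)=0\ne(v,v). \tag{16}$$

*Proof.* **Step 1: $\Omega$ is of tube type and has rank two.**

A proper ideal of $\mathfrak g$ lies in a proper parabolic subalgebra. So, by primitivity, the component of $\mu$ in each simple ideal is not identically zero. After shrinking $L$, we may assume that $N$ has a nonzero component in every irreducible factor at every point.

By Lemma 4 and (10), the functional $B(\cdot,\bar N)$ is injective on $\Gamma$. By (13), there is therefore $u\in\Gamma$ with $\beta(X,Y)=h(X,SY)u$ for all $X,Y\in T$. Put $\chi=-B(\delta_p,u)$. Then (13) gives
$$\{X,N,SY\}=h(X,SY)\,u^+,\qquad\langle SY,SX\rangle=\chi\,h(X,SY). \tag{17}$$

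If $X\in V_1$, then $h(X,\cdot)=0$ by (J2). So $SX=0$ by (17), and $X=0$ by (12). Thus $V_1=0$. By (J3), $V_0$ is then tangent to a factor of $\Omega$ orthogonal to $N$, so $V_0=0$. Hence $\Omega$ is of tube type and rank $k$, and $S:T\to T$ is bijective.

By (17), all the vectors $\{X_j,N,X_j\}$ lie on one line. By (14), this forces $k\le2$. Since $\dim_{\mathbb C}\Omega\ge2$, we have $k=2$.

**Step 2: if $\Omega$ is a product of two planes, their curvatures agree.**

Let the curvatures be $-2\kappa_1$ and $-2\kappa_2$. At a point of $L$, write $N=cf_1+sf_2$. Here $c,s>0$, $c^2+s^2=1$, and $f_i$ is a unit vector tangent to the $i$-th factor. We have $\{f_i,f_i,f_i\}=\kappa_if_i$.

Put $X=-sf_1+cf_2$ and write $SX=\sigma X$. By (11),
$$|\sigma|^2=(\kappa_1+\kappa_2)c^2s^2.$$
Since $\mathfrak k_p^{\mathbb C}$ is abelian, $\beta=\beta(X,X)$ is given by
$$\beta=\beta^+-|\sigma|^2[X,\bar X]-\overline{\beta^+},\qquad\beta^+=\sigma cs\,(\kappa_1sf_1+\kappa_2cf_2).$$
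The identity $B(\beta,\bar\beta)=|\langle\beta^+,N\rangle|^2$ from (10), divided by $|\sigma|^2c^2s^2$, reads
$$2(\kappa_1^2s^2+\kappa_2^2c^2)-(\kappa_1+\kappa_2)(\kappa_1s^4+\kappa_2c^4)=(\kappa_1+\kappa_2)^2c^2s^2 .$$
This simplifies to
$$(\kappa_1-\kappa_2)(\kappa_1s^2-\kappa_2c^2)=0.$$
If $\kappa_1\ne\kappa_2$, then $c$ is constant on $L$. But the derivative of $c^2$ in the direction $S^{-1}X$ is $2\operatorname{Re}\langle X,cf_1\rangle=-2cs\ne0$. Hence $\kappa_1=\kappa_2$.

In all cases we may now rescale so that $\Omega=Q^{m*}$ with $m\ge2$.

**Step 3: $L$ lies in a hyperplane.**

Use the coordinates (1) at a point $p\in L$. For $X,Y\in T$ we have $h(X,Y)=-\overline{(N,N)}\,(X,Y)$. Since $S$ is bijective, (17) gives
$$\langle Y,SX\rangle=\tau\,(X,Y),\qquad\tau=-\chi\overline{(N,N)}\ne0 .$$
Therefore
$$SX=\bar\tau\bigl(X^*-\langle X^*,N\rangle N\bigr),\qquad|SX|^2=|\tau|^2\bigl(|X|^2-|(X,N)|^2\bigr).$$
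On the other hand, (1) and (11) give $|SX|^2=|X|^2-|(X,N)|^2$. So $|\tau|=1$.

For $X\in T$, the element $\overline{d\mu_p(X)}\in\overline{W_0}\subset W^\perp$ is the vector field
$$z\mapsto SX-\{N,X,z\},\qquad\text{where}\quad\{N,X,z\}=\langle z,X\rangle N-(N,z)X^*.$$
By (8), these fields are tangent to $L$. They span $TL$ near $p$, because $S$ is onto.

Put $F(z)=\langle z,N\rangle+\frac\tau2(z,z)$, with $N=N(p)$ fixed. Using $dF_z(w)=\langle w,N\rangle+\tau(z,w)$, we find
$$dF_z(SX)=\langle z,X\rangle-\langle X^*,N\rangle(z,N)=dF_z(\{N,X,z\}).$$
So the fields annihilate $F$, and $F=0$ on $L$ near $p$.

By (1), $F(z)=(Z(z),v)$ with $v=N^*-\tau Z_0$. This vector satisfies
$$(v,v^*)=1-|\tau|^2=0,\qquad(v,v)=\overline{(N,N)}\ne0.$$
By analytic continuation, the original connected hypersurface lies in the same hyperplane.

Since $(v,v)\ne0$, the hyperplane cuts the compact dual in a smooth quadric of dimension $m-1\ge1$. Every open piece of such a quadric spans the hyperplane. This proves uniqueness. ∎

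**Proof of Theorem C.** It remains to prove the "only if" part. Choose a boundary projection $\pi:\Omega\to\Omega'$ with $\ker d\pi\subset TL$ along $L$ and with $\dim\Omega'$ minimal. The identity is a candidate, so such a projection exists.

By the constant rank theorem, $L$ is locally open in $\pi^{-1}(L')$ for complex hypersurfaces $L'\subset\Omega'$. These have flat normal bundle by Lemma 2. Since $L$ is connected, all the local pieces $L'$ have the same space $W(L')$.

Suppose that they are not primitive. Then $W(L')\subset\mathfrak q_{\mathbb C}$ for a proper parabolic subalgebra $\mathfrak q$. By (8), the fields in $\mathfrak q^\perp$ are tangent to every $L'$. Lemma 1 then gives a boundary projection of $\Omega$ with smaller target and kernel tangent to $L$, contradicting minimality.

So the $L'$ are primitive. If $\dim_{\mathbb C}\Omega'=1$, then $L$ lies in a fibre. Otherwise Proposition 5 applies. Rescale $v$ so that $(v,v)=-4i$, and write $v=\nu_1-i\nu_2$ with $\nu_1,\nu_2$ real. By (16), both $\nu_i$ are null and $(\nu_1,\nu_2)=2$. By (3), the hyperplane section is $\{q(z)=i\}$. ∎

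## 5. From leaves to real hypersurfaces

Let $M$ be Levi-flat Hopf. In a foliated chart write $\eta=d\theta$, with connected plaques $L_t=\{\theta=t\}$ for $t$ in an interval. On each plaque we use the parallel normal $N=\xi$.

**Lemma 6.** *Near any parameter value, say $t=0$, there is a smooth curve $g_t\in G_{\mathbb C}$ with $g_0=1$ that maps an open piece of $L_0$ onto an open piece of $L_t$. Moreover, $\mathfrak l(L_t)$ is independent of $t$.*

*Proof.* Choose a smooth curve $p_t\in L_t$, and put $x_t=\xi(p_t)\in\mathfrak p^+_{p_t}\subset\mathfrak g_{\mathbb C}$. Then $\bar x_t\in W(L_t)$. By (6),
$$\langle x_t(p),\xi(p)\rangle=1\qquad(p\in L_t).$$
Thus $x_t(p)\in\xi(p)+T_pL_t$. It follows that the vector field $(x_t,\partial_t)$ is tangent to the graph of $\theta$ in $\Omega\times\mathbb R$. Hence the solution of $\dot g_tg_t^{-1}=x_t$ with $g_0=1$ has the first property for small $t$.

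By (8), $W(L_t)=\operatorname{Ad}(g_t)W(L_0)$. So $w_t=\operatorname{Ad}(g_t)^{-1}\bar x_t$ is a smooth curve in $W(L_0)$, and $g_t$ solves
$$\dot g\,g^{-1}=\overline{\operatorname{Ad}(g)w_t},\qquad g(0)=1.$$
Regard $w_t$ as given. The algebra $\mathfrak l(L_0)$ contains $w_t$ and is stable under conjugation. So this equation can also be solved in the connected Lie subgroup with Lie algebra $\mathfrak l(L_0)$. By uniqueness, $g_t$ lies in that subgroup for small $t$. Therefore $\mathfrak l(L_t)\subset\mathfrak l(L_0)$ for small $t$.

Now fix any $t_0$, and consider the set of $t$ with $W(L_t)\subset\mathfrak l(L_{t_0})$. It is open by what we have just proved, and closed by continuity of $\xi$. So it is the whole interval. Since $t_0$ was arbitrary, all the $\mathfrak l(L_t)$ coincide. ∎

**Proof of Theorem A.** It remains to prove the "only if" part. Choose a boundary projection $\pi:\Omega\to\Omega'$ with $\ker d\pi\subset TM$ along $M$ and with $\dim\Omega'$ minimal. Locally $M$ is open in $\pi^{-1}(M')$, and $M'$ is Levi-flat Hopf by Lemma 2. If $\dim_{\mathbb C}\Omega'=1$, we are in case (I).

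Assume $\dim_{\mathbb C}\Omega'\ge2$. By Lemma 6 and the connectedness of $M$, all plaques of all the local pieces $M'$ have the same algebra $\mathfrak l$. If they were not primitive, (8) and Lemma 1 would contradict minimality, as in the proof of Theorem C.

By Proposition 5, we may thus take $\Omega'=Q^{m*}$. Each plaque $L_t$ of $M'$ spans a hyperplane $v_t^\perp$, with $v_t$ satisfying (16). By Lemma 6, we can locally choose $v_t=g_tv_0$ with $g_t\in SO_{m+2}(\mathbb C)$. In particular, $v_t$ is smooth in $t$.

Differentiate the identity $(Z,v_\theta)=0$ on $M'$ in the direction $\xi$. This gives
$$d(Z,v_t)(\xi)=-(Z,\dot v_t)\qquad\text{on }L_t.$$
The functional $d(Z,v_t)$ annihilates $TL_t$, and $\xi$ is a unit normal of $L_t$. Hence (2) and (16) imply
$$|(Z,\dot v_t)|=|(Z,v_t^*)|\qquad\text{on }L_t .$$
Holomorphic functions of equal modulus on a connected manifold differ by a constant factor. Since $L_t$ spans $v_t^\perp$, we conclude that
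$$\dot v_t\in\mathbb Cv_t+\mathbb Cv_t^*.$$
By (16), $v_t$ and $v_t^*$ are linearly independent. The last relation and its conjugate show that the plane $\Pi=\mathbb Cv_t+\mathbb Cv_t^*$ is independent of $t$. By connectedness, it is the same for all points of $M$.

Normalize the vector of one plaque as $\nu_1-i\nu_2$, as in the proof of Theorem C. The vectors of $\Pi$ satisfying (16) are exactly the nonzero multiples of $\nu_1-is\nu_2$ with $s\in\mathbb R\setminus\{0\}$. By (3), the function $q\circ\pi$ therefore takes values in $i\mathbb R\setminus\{0\}$ on $M$. It takes the value $i$ somewhere. Since $M$ is connected, $\pi(M)\subset E_m$. This is case (II). ∎

## 6. Irreducible spaces

**Proof of Theorem B.** First consider a space of compact type. For a complex hypersurface with flat normal bundle, the Ricci equation says that the bisectional curvature of a unit tangent vector $X$ and a unit normal $N$ equals $-2|A_NX|^2$. In compact type, this curvature is $2\langle\{N,N,X\},X\rangle\ge0$, where the triple product is that of the non-compact dual. By (J1), $N^\perp\subset V_0$. So $V_1=0$ and $V_0\ne0$, which contradicts irreducibility by (J3). Thus no leaf can exist.

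Now let $\Omega$ be irreducible and non-compact. The space $\Omega_k$ is a hyperbolic plane exactly when $k=1$ and $b=0$. It is a quadric $Q^{m*}$ with $m\geq2$ exactly when $k=2$ and $b=0$, and then $m=a+2$. Theorem A now gives the existence criterion and (1).

For (2), the statement about the Hopf curvature follows from Lemma 2. The unit normals of $M_\gamma$ are $G$-translates of unit vectors tangent to $\Omega_1$. In our normalization these are primitive tripotents, for which $\dim_{\mathbb C}V_1=a(r-1)$. By (11), $A^2$ is the identity on $V_1$ and zero on $V_0$. Since $A$ anticommutes with $J$ on $\mathcal C=V_1\oplus V_0$, the eigenvalues $1$ and $-1$ have equal multiplicities.

Part (3) follows from Proposition 3 and Lemma 2. Indeed, $E$ is closed in $\Omega$, and the Hopf curvature of any $M_\gamma$ is constant on each leaf.

For (4), a complete curve of constant curvature in $\Omega_1$ is an orbit of a one-parameter group $H\subset G_1$. Its preimage is an orbit of the group $\mathcal S_{>1}H$, so it is homogeneous. Its mean curvature has absolute value $\alpha$, so different values of $\alpha$ give non-congruent hypersurfaces.

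Conversely, constant mean curvature excludes case (II), by (3). In case (I), it forces the local curves $\gamma$ to have constant curvature. By connectedness, they all lie on one complete curve of constant curvature. ∎

In particular, Berndt's examples in $Q^{n*}$ are congruent to our $M_\alpha$.

**Proof of Corollary D.** By [LTY, Theorems 1.1–1.3], either $M$ is an open part of one of the listed examples, or its principal curvatures are
$$c,\quad 0,\ 0,\quad 1\ (n-2\text{ times}),\quad-1\ (n-2\text{ times})$$
for a constant $c\ge0$. Consider the second alternative. We use the following facts from [LTY, §2].

* The normal is either $\mathfrak A$-principal or $\mathfrak A$-isotropic. In the principal case, $M$ is an open part of one of Examples 3.1–3.3.
* In the isotropic case, there is an orthogonal splitting $\mathcal C=\mathcal Q\oplus\mathcal Q'$, invariant under $A$ and $\phi$, with $\dim_{\mathbb R}\mathcal Q'=2$ and $A\mathcal Q'=0$. On $\mathcal Q$,
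$$2A\phi A-\alpha(A\phi+\phi A)+2\phi=0.$$

So we may assume that the normal is isotropic. Let $T_{\pm1}\subset\mathcal Q$ be the eigenspaces of $A$ for $\pm1$. The identity above gives $\phi T_{-1}\subset T_1$ if $\alpha\ne-2$, and $\phi T_1\subset T_{-1}$ if $\alpha\ne2$.

If $\alpha\ne c$, the list of principal curvatures forces $\alpha=\pm1$ and $\dim T_1\ne\dim T_{-1}$. This contradicts the two inclusions.

Hence $\alpha=c\ge0$, and $\mathcal Q=T_1\oplus T_{-1}$ with summands of equal dimension. Then $\phi T_{-1}=T_1$, so $A\phi+\phi A=0$. By Theorem B(4), $M$ is an open part of one of Berndt's hypersurfaces. These are Examples 3.6–3.10 of [LTY]. ∎
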